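\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of higher derivative estimates]{A short proof of higher derivative estimates for Stokes flow between closely spaced rigid inclusions in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise estimates of Dong, Li, Teng, and Zhang for three-dimensional Stokes flow between two nearly touching rigid inclusions. In place of a sequence of auxiliary functions, we use one vertical average of the solution itself. This average satisfies the Reynolds equation with a small error and controls the flow in the narrow region. The argument treats all rigid motions at once and includes the estimate of the relative motion of the inclusions. It applies to derivatives of every order, whereas the earlier result was limited to order seven.
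\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth of the derivatives of a Stokes flow between two rigid particles that almost touch. Let $D\subset\mathbb R^3$ be a smooth bounded domain. It contains two inclusions $D_1,D_2$ with $C^{m+1,\alpha}$ boundaries, $m\ge1$, $0<\alpha<1$, such that
\[
\eps:=\operatorname{dist}(D_1,D_2)>0,\qquad \operatorname{dist}(D_1\cup D_2,\partial D)>\kappa_0>0 .
\]
Put $\Omega=D\setminus\overline{D_1\cup D_2}$, $e(u)=\frac12(\nabla u+\nabla u^T)$, and $\sigma=2\mu e(u)-p\mathbb I$, where $\mu>0$. We study the solution $(u,p)\in H^1(D;\mathbb R^3)\times L^2(\Omega)$ of
\begin{equation}\label{main}
\begin{cases}
\mu\Delta u=\nabla p,\quad \dv u=0&\text{in }\Omega,\\
e(u)=0&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\xi\cdot\sigma\nu=0&\text{for every rigid motion }\xi,\ i=1,2,\\
u=\varphi&\text{on }\partial D,
\end{cases}
\end{equation}
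where $\nu$ is the unit normal and $\varphi\in H^{1/2}(\partial D;\mathbb R^3)$ has zero total flux.

For two disks in the plane, Ammari, Kang, Kim, and Yu \cite{AKKY} found that the stress blows up like $\eps^{-1/2}$. Li and Xu \cite{LX1,LX2} treated convex inclusions in two and three dimensions. Higher derivatives were estimated by Dong, Li, Teng, and Zhang, first in two dimensions \cite{DLTZ1} and then in three \cite{DLTZ}. The proof in \cite{DLTZ} splits the solution according to the rigid motions and builds successive correctors for each piece. It takes the bounds on the coefficients of the pieces from \cite{LX2}. Without further symmetry the construction stops after three steps, and this limits the result to seven derivatives of $u$.

A second line of work starts from the Reynolds equation of lubrication theory. See Cox \cite{Cox} for the formal theory of nearly touching particles, \cite{BC,NP} for thin films and layers, and Hillairet and Kela\"i \cite{HK} for a justification near a contact point in the energy norm. Our proof follows this second line, with pointwise estimates.

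We now describe the geometry. Write $x=(x',x_3)$ and let $B_r(z')$ be a disk in $\mathbb R^2$, with $B_r=B_r(0')$. Over $B_{2R}$, the facing parts of $\partial D_1$ and $\partial D_2$ are the graphs $x_3=\eps/2+h_1(x')$ and $x_3=-\eps/2-h_2(x')$. The functions $h_1,h_2$ are \emph{radial}, and
\begin{equation}\label{geom}
h_i(0')=0,\quad \nabla h_i(0')=0,\quad \|h_i\|_{C^{m+1,\alpha}(B_{2R})}\le C,\quad h_1+h_2\ge\kappa|x'|^2
\end{equation}
for some $\kappa>0$. Set
\[
\delta(x')=\eps+h_1(x')+h_2(x'),\qquad \rho=\sqrt\delta,\qquad t(x)=\frac{x_3+\eps/2+h_2(x')}{\delta(x')} .
\]
Thus $\rho$ is comparable to $\sqrt\eps+|x'|$. The part of the neck over $B_r(z')$ is $\Omega_r(z')=\{x: x'\in B_r(z'),\ 0<t<1\}$, and $\Omega_r=\Omega_r(0')$.

The geometry degenerates only in the neck, as is understood in \cite{DLTZ} when uniform estimates are used outside it. Precisely, $\Omega\setminus\overline{\Omega_R}$ is a connected Lipschitz domain on which $\operatorname{dist}(\cdot,D_1)+\operatorname{dist}(\cdot,D_2)$ has a positive lower bound. All the geometric constants are independent of $\eps$. The constants $C,c>0$ below depend only on them and on $m$, $\alpha$, $\mu$, and $\|\varphi\|_{H^{1/2}}$.

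\subsection{Upper bounds of the higher derivatives}

The pressure in the neck is governed by the two-dimensional Reynolds operator
\[
\cL P:=\dv(\delta^3\nabla P).
\]
We need the following maximum principle for it.

\begin{prop}\label{propR}
Let $R$ be sufficiently small, $\eps\le R^2$, $\Lambda\ge0$, and $K>0$. Suppose that $P\in C^1(\overline{B_R})$ is a weak solution of $\cL P=G+\dv E$, where
\[
|G|+\rho^{-1}|E|\le K(\Lambda\rho+\rho^{17/4})\quad\text{in }B_R,\qquad |P|\le K\quad\text{in }B_R\setminus B_{R/2}.
\]
Then $|P|\le CK(\Lambda\rho^{-3}+1)$ in $B_R$.
\end{prop}

The main result is as follows.

\begin{theorem}\label{thm}
Let $m\ge1$ and let $(u,p)$ solve \eqref{main} under the assumptions above. Fix $z\in\Omega_R$ with $|z'|=R/2$. If $\eps$ is sufficiently small, then for all $x\in\Omega_R$,
\begin{align*}
\text{\rm(i)}\quad&|\nabla u(x)|\le\frac{C(1+|\ln\eps||x'|)}{|\ln\eps|\,\delta(x')},\qquad
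|p(x)-p(z)|\le\frac{C}{|\ln\eps|\,\delta(x')^{3/2}}+C;\\
\text{\rm(ii)}\quad&|\nabla^{m+1}u(x)|+|\nabla^mp(x)|\le\frac{C}{|\ln\eps|}\,\delta(x')^{-\frac{m+3}2}+C\delta(x')^{-\frac{m+1}2}.
\end{align*}
\end{theorem}

This contains \cite[Theorem 1.2]{DLTZ}, where (ii) is stated for $m\le6$ and the case $m\ge7$ is left open. We do not discuss the refinements for symmetric configurations given there.

Let us explain the method, with $\mu=1$. After subtracting the linear interpolation of the boundary values from $u$, we have a field $w=(w',w_3)$ that vanishes on both walls of the neck. We introduce the average
\[
P(x')=6\int_0^1t(1-t)\,(p-\partial_1w_1-\partial_2w_2)\,dt .
\]
An energy estimate on the scale $\delta$ shows that $P$ controls both $w$ and $p-P$. Conversely, $P$ satisfies an identity $\cL P=G+\dv E$, where $G$ is explicit and $E$ is smaller than the bound for $\delta^3\nabla P$ by a positive power of $\rho$. The term $\partial_1w_1+\partial_2w_2$ is essential here, because it removes all second derivatives of $w$ from $E$. The error can therefore be absorbed, and this bounds the flow in terms of the relative motion of the inclusions. That motion is then estimated from the balance of forces.

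\begin{remark}
Several ingredients come from earlier work. The interpolation by $t$ and the localization of energy on the scale $\delta$ are used in \cite{BLL,LX2,DLTZ}. We replace the iteration used there by an exponential weight, as in Saint-Venant estimates. A comparison argument for $\cL$ appears in \cite[Proposition 1.1]{DLTZ}, where it is applied to the correctors. Averaging against the Poiseuille profile is familiar from the theory of thin layers. The test functions $\delta^{-2}$ and $x_j\delta^{-2}$ in Section~\ref{sec4} are the classical lubrication pressures; see \cite{Cox,HK}. The only results we use without proof are standard facts on elliptic equations and the Stokes system in nondegenerate domains.
\end{remark}

Section~\ref{sec2} contains a local estimate for the Stokes system in the neck and the proof of Proposition~\ref{propR}. In Section~\ref{sec3} we bound the solution in terms of the relative motion. In Section~\ref{sec4} we estimate this motion and prove Theorem~\ref{thm}.

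\section{Preliminary results}\label{sec2}

Dividing $p$ by $\mu$ and decreasing $\alpha$, we assume that $\mu=1$ and $\alpha\le1/2$. A prime refers to the first two variables or components. The index $j$ takes the values $1,2$. We write $x'^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

We recall two classical facts. First, on a bounded connected Lipschitz domain, boundary data in $H^{1/2}$ with zero flux have a divergence-free extension with controlled $H^1$ norm. Moreover, $\|\pi\|_{L^2}\le C\|\nabla\pi\|_{H^{-1}}$ when $\pi$ has mean zero. See \cite[Chapter III]{Galdi}.

Second, let $U_r$ be the region over $B_r$ between two graphs that are bounded in $C^{k+2,\alpha}$, $k\ge0$, and at least $c$ apart. Suppose that $v$ vanishes on both graphs and that
\begin{equation}\label{stokes}
-\Delta v+\nabla\pi=f,\qquad \dv v=g
\end{equation}
weakly in $U_2$. Then the local Schauder estimate (\cite{ADN}, \cite[Chapter IV]{Galdi}) gives
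\begin{equation}\label{schauder}
\|v\|_{C^{k+2,\alpha}(U_1)}+\|\nabla\pi\|_{C^{k,\alpha}(U_1)}
\le C\big(\|\nabla v\|_{L^2(U_2)}+\|f\|_{C^{k,\alpha}(U_2)}+\|g\|_{C^{k+1,\alpha}(U_2)}\big).
\end{equation}
The usual $L^2$ norms of $v$ and $\pi$ on the right have been removed by Poincar\'e's inequality and the first fact. In particular, for fixed $\eps$, we have $u\in C^{m+1,\alpha}$ and $p\in C^{m,\alpha}$ up to the walls of the neck.

\subsection{Estimates away from the origin}

We normalize $p$ to have mean zero on $\Omega\setminus\Omega_R$.

\begin{lemma}\label{lemout}
We have $\|u\|_{H^1(D)}\le C$. For $0<r<R$ and every rigid motion $\xi$ with coefficients bounded by $1$,
\begin{gather}
\|u\|_{C^{m+1,\alpha}(\Omega_R\setminus\Omega_r)}+\|p\|_{C^{m,\alpha}(\Omega_R\setminus\Omega_r)}\le C_r,\label{outer}\\
\Big|\int_{\Omega_r}\xi\cdot\sigma\nabla t\,dx\Big|\le C_r.\label{force}
\end{gather}
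\end{lemma}

\begin{proof}
By \eqref{main}, $\int_\Omega\sigma:\nabla\phi=0$ for every $\phi\in H^1_0(D)$ that is rigid on each inclusion. Extend $\varphi$ to a divergence-free field $\tilde\varphi$ that vanishes on $D_1\cup D_2\cup\Omega_R$, with $\|\tilde\varphi\|_{H^1}\le C$. Taking $\phi=u-\tilde\varphi$ and using Korn's inequality in $H^1_0(D)$, we get $\|u\|_{H^1(D)}\le C$. Hence the two rigid motions $u|_{D_i}$ have bounded coefficients, and $\|p\|_{L^2(\Omega\setminus\Omega_R)}\le C$.

Subtract from $u$ the interpolation in $t$ of these rigid motions, and apply \eqref{schauder} on a scale depending only on $r$. This bounds $u$ in $C^{m+1,\alpha}$ and $\nabla p$ in $C^{m-1,\alpha}$ on the connected set $\Omega_{3R/2}\setminus\Omega_r$. Together with the $L^2$ bound on $p$, this proves \eqref{outer}.

Choose a Lipschitz function $\chi$ equal to $1$ on $D_1$, to $0$ on $D_2\cup\partial D$, and to $t$ in $\Omega_R$, with $|\nabla\chi|\le C$ outside $\Omega_R$. For instance, glue $t$ to $d_2/(d_1+d_2)$ across $\Omega_{2R}\setminus\Omega_R$, where $d_1,d_2$ are the distances to $D_1$ and to $D_2\cup\partial D$. Since $\sigma$ is symmetric, the choice $\phi=\chi\xi$ gives $\int_\Omega\xi\cdot\sigma\nabla\chi=0$. The integral over $\Omega\setminus\Omega_r$ is at most $C_r$ in absolute value, and \eqref{force} follows.
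\end{proof}

By \eqref{outer}, $|p(z)|\le C$ at the reference point of Theorem~\ref{thm}, and the theorem holds outside any fixed $\Omega_r$. We may therefore replace $R$ by a smaller fixed number, so that \eqref{outer} holds on $\Omega_{2R}\setminus\Omega_r$ and \eqref{force} holds for $r=R$. From now on $z'$ denotes an arbitrary point of $\overline{B_R}$.

By \eqref{geom}, $|\nabla\rho|\le C_1$ for some $C_1\ge1$. Put $s=s(z')=\rho(z')/(16C_1)$. We take $R$ so small that, for $\eps\le R^2$,
\begin{equation}\label{small}
\Delta\delta\ge\kappa,\qquad 4\delta\le s,\qquad \delta\le1\qquad\text{in }B_{2R}.
\end{equation}
For $|z'|\le R$ we have $4s\le R/2$, and $|\rho-\rho(z')|\le\rho(z')/4$ on $B_{4s}(z')$. So powers of $\rho$ vary only by bounded factors on this disk.

\subsection{H\"older norms on two scales}

We use $(x',t)$ as coordinates in the neck. Let $T_1,T_2,\partial_t$ be the corresponding derivatives, while $\partial_i$ and $\nabla$ remain Cartesian. Set
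\[
n=\delta\nabla t=(n',1),\qquad n'=(1-t)\nabla h_2-t\nabla h_1,\qquad
\langle\phi\rangle(x')=6\int_0^1t(1-t)\phi\,dt .
\]
The operators $T_j$ preserve zero boundary values, and $\langle T_j\phi\rangle=\partial_j\langle\phi\rangle$. Moreover,
\begin{equation}\label{ops}
\begin{gathered}
\partial_j=T_j+\delta^{-1}n_j\partial_t,\qquad \partial_3=\delta^{-1}\partial_t,\\
\Delta=\sum_j\big(T_j^2+2\delta^{-1}n_jT_j\partial_t\big)+\delta^{-2}|n|^2\partial_t^2+(\Delta t)\partial_t .
\end{gathered}
\end{equation}

For $\phi=\phi(x',t)$, let $\|\phi\|_{k,\delta}(z')$ and $\|\phi\|_{k,\rho}(z')$ be the $C^{k,\alpha}(B_1\times(0,1))$ norms of
\[
(y,t)\mapsto\phi(z'+\delta(z')y,t)\qquad\text{and}\qquad(y,t)\mapsto\phi(z'+s(z')y,t),
\]
respectively. An inequality in which $z'$ is omitted is meant at every $|z'|\le R$. Both are algebra norms, and $\|\phi\|_{k,\delta}\le C\|\phi\|_{k,\rho}$. From \eqref{geom} we have, for each fixed exponent $l$,
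\begin{equation}\label{coef}
\begin{gathered}
\|x'\|_{m+1,\rho}\le C\rho,\qquad\|x_3\|_{m+1,\rho}\le C\delta,\qquad\|\delta^l\|_{m+1,\rho}\le C\delta^l,\\
\|n'\|_{m,\rho}\le C\rho,\qquad\|\Delta t\|_{m-1,\rho}\le C\delta^{-1}.
\end{gathered}
\end{equation}
Thus, in the norms $\|\cdot\|_{k,\rho}$ with $k\le m+1$, a derivative $T_j$ or $\partial_j$ costs a factor $C/\rho$, and $\partial_3$ costs $C/\delta$. The norm $\|\cdot\|_{k,\delta}(z')$ is equivalent to the Cartesian $C^{k,\alpha}$ norm on $\Omega_{\delta(z')}(z')$ after dilation to unit size. In this norm $T_j$ and $\partial_i$ cost $C/\delta$.

We record two consequences. Let $\beta,\gamma$ be multi-indices in two variables, and write $\gamma<\beta$ if $\gamma\le\beta$ and $\gamma\ne\beta$. In a commutator of $T^\beta$ with an operator in \eqref{ops}, at least one derivative falls on a coefficient. Leibniz's rule and \eqref{coef} give
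\begin{equation}\label{comm}
\begin{aligned}
\|[T^\beta,\partial_i]\phi\|_{k,\delta}&\le C\delta^{-1}\sum_{\gamma<\beta}\rho^{|\gamma|-|\beta|}\|T^\gamma\phi\|_{k+1,\delta},&&k+|\beta|\le m,\\
\|[T^\beta,\Delta]\phi\|_{k,\delta}&\le C\delta^{-2}\sum_{\gamma<\beta}\rho^{|\gamma|-|\beta|}\|T^\gamma\phi\|_{k+2,\delta},&&k+|\beta|\le m-1.
\end{aligned}
\end{equation}
Next, suppose that $\|T^\beta\phi\|_{m-1-|\beta|,\delta}\le N\rho^{-|\beta|}$ on $B_s(z')$ for all $|\beta|\le m-1$. Then, at $z'$,
\begin{equation}\label{upscale}
\rho^{m-1}|\nabla_{x'}^{m-1}\phi|+\rho^{\alpha}\|\phi\|_{m-1,\rho}\le CN .
\end{equation}
Indeed, $\phi(z'+sy,t)$ has $C^{m-1}$ norm at most $CN$, which bounds the first term by \eqref{ops} and \eqref{coef}. Passing from the scale $\delta$ to the scale $s$ enlarges the H\"older quotients by at most $C(s/\delta)^\alpha\le C\rho^{-\alpha}$.

\subsection{Estimates for Stokes equations in the narrow region}

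The next lemma shows that the Stokes system is local on the scale $\delta$ once a vertical average of the pressure is known.

\begin{lemma}\label{lemloc}
Let $|z'|\le R/2$, $d=\delta(z')$, $s=s(z')$, and $0\le k\le m-1$. Let $(v,\pi)\in C^{k+2,\alpha}\times C^{k+1,\alpha}$ solve \eqref{stokes} in $\Omega_{4s}(z')$, with $v=0$ on both walls. Assume that
\[
d\|f\|_{k,\delta}+\|g\|_{k+1,\delta}+|\langle\pi-\dv'v'\rangle|\le N\qquad\text{on }B_{2s}(z').
\]
Then, at $z'$,
\[
d^{-1}\|v\|_{k+2,\delta}+\|\pi\|_{k+1,\delta}\le CN+Ce^{-c/\rho}\|\nabla v\|_{L^2(\Omega_{2s}(z'))}.
\]
\end{lemma}

\begin{proof}
On each vertical segment, $|\pi|\le N+C\sup|\nabla v|+Cd\sup|\partial_3\pi|$. Combining this with \eqref{schauder} on the scale $\delta$, we obtain at every $x'\in B_s(z')$
\begin{equation}\label{cell}
d^{-1}\|v\|_{k+2,\delta}+\|\pi\|_{k+1,\delta}\le CN+Cd^{-3/2}\|\nabla v\|_{L^2(\Omega_{4d}(x'))}.
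\end{equation}
For $0<\lambda<1$, set
\[
\eta=e^{-\lambda|x'-z'|/d},\qquad\tau=e^{-\lambda s/d},\qquad I=\int_{\Omega_{2s}(z')}\eta|\nabla v|^2 .
\]
Then $\int_{\Omega_{2s}(z')}\eta\le C_\lambda d^3$, and $\eta$ changes by at most a factor $e^4$ over a distance $4d$. Apply Poincar\'e's inequality on vertical segments to $v$, and apply \eqref{cell} and Fubini's theorem to $\pi$. This gives
\[
\int_{\Omega_s(z')}\eta\,(d^{-2}|v|^2+\pi^2)\le CI+C_\lambda N^2d^3,
\]
with $C$ independent of $\lambda$. Now test \eqref{stokes} with $(\eta-\tau)_+v$, which vanishes on $\partial\Omega_s(z')$. By Young's inequality,
\begin{align*}
I-\tau\int_{\Omega_{2s}(z')}|\nabla v|^2
&\le\int_{\Omega_s(z')}\eta\Big(\frac\lambda d|v|\big(|\nabla v|+|\pi|\big)+|f||v|+|g||\pi|\Big)\\
&\le C\lambda I+C_\lambda N^2d^3 .
\end{align*}
Fix $\lambda$ with $C\lambda\le1/2$. Insert the resulting bound for $I$ in \eqref{cell} at $x'=z'$. Since $d^{-3/2}\tau^{1/2}\le Ce^{-c/\rho(z')}$, the lemma follows.
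\end{proof}

\subsection{Proof of Proposition \ref{propR}}

Put $\Xi=\Lambda\rho+\rho^{17/4}$ and $\Phi=\Lambda\delta^{-3/2}+2-\delta^{1/8}$. From \eqref{small} and the identity
\[
\cL\delta^l=l\,\delta^{l+1}\big(\delta\Delta\delta+(l+2)|\nabla\delta|^2\big),
\]
we get $\cL\Phi\le-c\,\Xi$ and $1\le\Phi\le2(\Lambda\rho^{-3}+1)$.

Let $M\ge K$, and suppose that $P-M\Phi$ has a positive maximum over $\overline{B_R}$ at $z'$. Then $|z'|<R/2$. Put $B=B_s(z')$ and $d=\delta(z')$. Let $Y\in H^1_0(B)$ solve $\cL Y=G+\dv E$. The operator $d^{-3}\cL$ is uniformly elliptic in $B$. Hence $Y$ is continuous, and the supremum estimate \cite[Theorem 8.16]{GT} gives
\[
|Y|\le Cd^{-3}\sup_B\big(s^2|G|+s|E|\big)\le CKd^{-2}\,\Xi(z').
\]
Let $Z=c_1d^{-3}\,\Xi(z')(s^2-|x'-z'|^2)$. Since $|\cL Z|\le Cc_1\Xi(z')$ in $B$, we can fix $c_1>0$ so that $\cL(\Phi-Z)\le0$ there. Then $P-Y-M(\Phi-Z)$ is a subsolution in $B$, equal to $P-M\Phi$ on $\partial B$. By the weak maximum principle, its value at $z'$ is at most $(P-M\Phi)(z')$. This means that $MZ(z')\le Y(z')$, and so $M\le CK$.

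Therefore $P\le M\Phi$ when $M$ is a sufficiently large multiple of $K$. The same argument applies to $-P$. \qed

\section{Estimates for $(u,p)$ in the narrow region}\label{sec3}

\subsection{Decomposition of the solution}

Subtract the rigid motion $u|_{D_2}$ from $u$. This leaves $\sigma$ unchanged and changes $\nabla u$ by a bounded constant, so it affects neither Lemma~\ref{lemout} nor Theorem~\ref{thm}. Now $u=0$ on the lower wall and $u=\psi$ on the upper wall, where
\[
\psi=\psi^0+\theta(x'^\perp,0),\qquad\psi^0=(a'+x_3b,\ a_3-b\cdot x').
\]
Here $a\in\mathbb R^3$, $b\in\mathbb R^2$, and $|a|+|b|+|\theta|\le C$ by Lemma~\ref{lemout}. Define
\[
\Lambda=|a'|+|b|+\frac{|a_3|}{\sqrt\eps},\qquad\Pi(x')=\Lambda\rho^{-3}+1 .
\]
No bound on $\Lambda$ is assumed in this section, and no constant depends on it. We write
\[
u=t\psi+w,\qquad p=P+q,\qquad P=\langle p-\dv'w'\rangle .
\]
Then $w=0$ on both walls, and
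\begin{equation}\label{weq}
-\Delta w+\nabla q=f-\nabla P,\qquad\dv w=g,\qquad\langle q-\dv'w'\rangle=0,
\end{equation}
where $g=-\psi\cdot n/\delta$ and
\[
f=\Delta(t\psi)=f^0+\theta(x'^\perp\Delta t+2\nabla^\perp t,0),\qquad f^0=\psi^0\Delta t+2(\nabla t\cdot\nabla)\psi^0 .
\]
Since $h_1,h_2$ are radial, $x'^\perp\cdot n'=0$. Also $|a_3|\le\Lambda\rho$. Hence \eqref{coef} gives
\begin{equation}\label{data}
\begin{gathered}
\|\psi\cdot n\|_{m,\rho}\le C\Lambda\rho,\qquad\|f^0\|_{m-1,\rho}\le C\Lambda\rho^{-2},\\
\delta\|f\|_{m-1,\rho}+\|g\|_{m,\rho}\le C\Pi\rho .
\end{gathered}
\end{equation}
Since $\|t\psi\|_{m+1,\rho}\le C(\Lambda+\rho)$ and $\partial_3^2(t\psi)=2\delta^{-1}(b,0)$, we also have
\begin{equation}\label{lift}
|\nabla(t\psi)|+\rho\|\nabla^2(t\psi)\|_{m-1,\rho}\le C(\Lambda\rho^{-2}+\rho^{-1}).
\end{equation}

\subsection{The equation for $P$}

Let $W=\frac12\delta^2t(1-t)$. It vanishes on both walls, $\partial_3^2W=-1$, and $\int W\phi\,dx_3=\delta^3\langle\phi\rangle/12$. Here and below, integrals in $x_3$ are taken across the gap. Put $\tilde q=q-\dv'w'$ and $\zeta=\partial_1w_2-\partial_2w_1$.

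\begin{lemma}\label{lemrey}
We have $\cL P=G+\dv E$ weakly in $B_{2R}$, where
\[
G=12\int_0^1\psi\cdot n\,dt,\qquad E=12\int\big(\tilde q\,\nabla'W-\zeta\,\nabla^\perp W+W(f^0)'\big)\,dx_3 .
\]
\end{lemma}

\begin{proof}
Since $\Delta'w'=\nabla'\dv'w'+\nabla^\perp\zeta$, the horizontal part of the first equation in \eqref{weq} is
\[
\nabla P=\partial_3^2w'+\nabla^\perp\zeta-\nabla'\tilde q+f' .
\]
Multiply by $W$ and integrate in $x_3$. As $W$ and $w$ vanish on the walls and $\int W\tilde q\,dx_3=0$, we get
\[
\frac{\delta^3}{12}\nabla P=-\int w'\,dx_3+\nabla^\perp\!\int W\zeta\,dx_3+\int W(f-f^0)'\,dx_3+\frac E{12}.
\]
Take the divergence. The first term on the right gives $-\int g\,dx_3=G/12$. The second term is divergence free. So is the third, because it is a radial function times $x'^\perp$.
\end{proof}

\subsection{Estimates of $P$, $w$, and $q$}

\begin{prop}\label{propneck}
For sufficiently small $\eps$, we have $\|P\|_{m,\rho}\le C\Pi$ and $|E|\le C\Pi\rho^{11/2}$. Moreover, in $\Omega_R$,
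\[
|\nabla w|+|q|\le C\Pi\rho,\qquad|\nabla_{x'}^{m-1}\nabla^2w|+|\nabla_{x'}^{m-1}\nabla q|\le C\Pi\rho^{-m}.
\]
\end{prop}

\begin{proof}
Let
\[
X=1+\sup_{|z'|\le R}\frac{\|P\|_{m,\rho}(z')}{\Pi(z')},
\]
which is finite for each $\eps$. We first prove the estimates with an extra factor $X$, and then show that $X\le C$.

\smallskip
\noindent{\bf Step 1. Estimates of $w$ and $q$.} We show by induction on $|\beta|\le m-1$ that
\begin{equation}\label{ind}
\delta^{-1}\|T^\beta w\|_{m+1-|\beta|,\delta}+\|T^\beta q\|_{m-|\beta|,\delta}\le CN,\qquad N:=X\Pi\rho^{1-|\beta|}.
\end{equation}
For $R/2\le|z'|\le3R/2$ this follows from \eqref{outer}, so let $|z'|\le R/2$. Applying $T^\beta$ to \eqref{weq}, we see that $(v,\pi)=(T^\beta w,T^\beta q)$ satisfies $v=0$ on the walls and
\begin{gather*}
-\Delta v+\nabla\pi=T^\beta(f-\nabla P)+[T^\beta,\Delta]w-[T^\beta,\nabla]q,\\
\dv v=T^\beta g-\sum_{i=1}^3[T^\beta,\partial_i]w_i,\qquad
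\langle\pi-\dv'v'\rangle=\sum_{j=1}^2\langle[T^\beta,\partial_j]w_j\rangle .
\end{gather*}
The hypothesis of Lemma~\ref{lemloc} holds with $k=m-1-|\beta|$ and the constant $CN(z')$. For the terms with $f$, $g$, and $P$, this follows from \eqref{data} and the definition of $X$. The commutators vanish if $\beta=0$. Otherwise they are bounded by \eqref{comm} and the induction hypothesis.

To handle the exponentially small term in that lemma, it is enough to check that
\[
\|\nabla v\|_{L^2(\Omega_{2s}(z'))}\le CN/\rho .
\]
If $\beta=0$, the left side is at most $C$, because $\|\nabla u\|_{L^2}\le C$, $|\nabla(t\psi)|\le C/\delta$, and $|\Omega_{2s}(z')|\le C\delta^2$. If $T^\beta=T_jT^\gamma$, then $|\nabla v|\le C\delta^{-2}\|T^\gamma w\|_{2,\delta}\le CN/\rho$ by the induction hypothesis. This proves \eqref{ind}.

Let $\phi$ be any of $\nabla w$, $q$, $\delta\nabla^2w$, $\delta\nabla q$. By \eqref{ops}, \eqref{coef}, \eqref{ind}, and Leibniz's rule, $\|T^\beta\phi\|_{m-1-|\beta|,\delta}\le CX\Pi\rho^{1-|\beta|}$ for $|\beta|\le m-1$. So \eqref{upscale} yields
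\begin{equation}\label{step1}
|\phi|+\rho^{m-1}|\nabla_{x'}^{m-1}\phi|+\rho^\alpha\|\phi\|_{m-1,\rho}\le CX\Pi\rho .
\end{equation}

\smallskip
\noindent{\bf Step 2. Estimates of $G$ and $E$.} We have $dx_3=\delta\,dt$, $\|W\|_{m+1,\rho}\le C\rho^4$, and $\|\nabla'W\|_{m,\rho}\le C\rho^3$. By \eqref{data}, \eqref{step1}, and $\alpha\le1/2$,
\begin{equation}\label{step2}
\|G\|_{m-1,\rho}\le C\Lambda\rho,\qquad\|E\|_{m-1,\rho}\le CX\Pi\rho^{6-\alpha}+C\Lambda\rho^4\le CX\Pi\rho^{11/2}.
\end{equation}
Let $0<r<R$ and $\eps\le r^2$. If $|z'|\le r$, then $\rho\le Cr$. If $|z'|\ge r$, then $B_s(z')$ does not meet $B_{r/2}$, and $\|E\|_{m-1,\rho}\le C_r$ by \eqref{outer}. In both cases
\[
\|E\|_{m-1,\rho}\le K\Pi\rho^{21/4},\qquad K:=C_r+Cr^{1/4}X,
\]
where $C_r\ge1$ and $C$ does not depend on $r$.

\smallskip
\noindent{\bf Step 3. Estimate of $P$.} Since $\Pi\rho^{17/4}\le\Lambda\rho+\rho^{17/4}$, Proposition~\ref{propR}, Lemma~\ref{lemrey}, and \eqref{outer} give $|P|\le CK\Pi$ in $B_R$.

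Let $|z'|\le R/2$ and dilate $B_{2s}(z')$ to $B_2$. The coefficient $\delta^3/\delta(z')^3$ is then bounded below and bounded in $C^{m+1,\alpha}$. Apply the interior $C^{1,\alpha}$ estimate for equations in divergence form \cite[Theorem 8.32]{GT} to $P$ and, successively, to its derivatives of order at most $m-1$. We obtain
\[
\|P\|_{m,\rho}(z')\le C\sup_{B_{2s}(z')}\big(|P|+\rho^{-4}\|G\|_{m-1,\rho}+\rho^{-5}\|E\|_{m-1,\rho}\big)\le CK\Pi(z').
\]
For $|z'|\ge R/2$ the same bound follows from \eqref{outer}. Thus $X\le C_r+Cr^{1/4}X$. Fixing $r$ with $Cr^{1/4}\le1/2$, we conclude that $X\le C$. The proposition now follows from \eqref{step1} and \eqref{step2}.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\subsection{Estimate of the relative motion}

\begin{prop}\label{propL}
For sufficiently small $\eps$, we have $\Lambda\le C/|\ln\eps|$.
\end{prop}

\begin{proof}
Unmarked integrals are over $B_R$. The integral $\int\rho^{-l}$ is comparable to $1$, $|\ln\eps|$, or $\eps^{1-l/2}$ according as $l<2$, $l=2$, or $l>2$. Also $\int x_j^2\delta^{-2}$ is comparable to $|\ln\eps|$. In particular,
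\begin{equation}\label{ints}
\int\Pi\rho^{1+\alpha}\le C(\Lambda+1),\qquad\int\Pi\rho^\alpha\le CJ,\qquad J:=\Lambda\eps^{(\alpha-1)/2}+1 .
\end{equation}
As $h_i$ is radial and of class $C^{2,\alpha}$, there are bounded constants $\kappa_1,\kappa_2$ such that
\begin{equation}\label{taylor}
\nabla h_i=\kappa_ix'+O(\rho^{1+\alpha}),\qquad\Delta h_i=2\kappa_i+O(\rho^\alpha).
\end{equation}
By Proposition~\ref{propneck} and \eqref{lift},
\begin{equation}\label{grad}
|P|\le C\Pi,\qquad|\nabla u|+|\sigma+P\mathbb I|\le C(\Lambda\rho^{-2}+\rho^{-1}).
\end{equation}

\smallskip
\noindent{\bf Step 1. The balance of forces.} In the coordinates $(x',t)$, \eqref{force} reads
\[
\int\!\!\int_0^1\xi\cdot\sigma n\,dt\,dx'=O(1).
\]
For $\xi=e_3$, the integrand is $-P+O(\Lambda\rho^{-2}+\rho^{-1})$. For $\xi=x_3e_j-x_je_3$, it is $x_jP+O(\Lambda\rho^{-1}+1)$. Hence
\begin{equation}\label{moments}
\Big|\int P\Big|\le C(\Lambda|\ln\eps|+1)\le CJ,\qquad\Big|\int x_jP\Big|\le C(\Lambda+1).
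\end{equation}
For $\xi=e_j$, since $\partial_ju_3=T_ju_3+n_j\partial_3u_3$, the integrand is
\[
\partial_3u_j+T_ju_3-Pn_j+O(\Lambda\rho^{-1}+1).
\]
The boundary values of $u$ give $\int_0^1\partial_3u_j\,dt=a_j/\delta+O(\rho^{-1})$. The term $T_ju_3$ integrates to a term on $\partial B_R$, which is $O(1)$ by \eqref{outer}. By \eqref{taylor},
\[
\int_0^1n_j\,dt=\tfrac12(\kappa_2-\kappa_1)x_j+O(\rho^{1+\alpha}),
\]
so $Pn_j$ contributes $O(\Lambda+1)$ by \eqref{ints} and \eqref{moments}. Therefore
\begin{equation}\label{aprime}
|a'|\,|\ln\eps|\le C(\Lambda+1).
\end{equation}

\smallskip
\noindent{\bf Step 2. Testing the equation for $P$.} Let $\eta=\delta^{-2}$ or $\eta=x_j\delta^{-2}$. Multiply the equation in Lemma~\ref{lemrey} by $\eta$ and integrate by parts. The boundary terms are bounded by \eqref{outer}, so
\begin{equation}\label{test}
\int\eta G=\int P\,\cL\eta+\int E\cdot\nabla\eta+O(1).
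\end{equation}
By \eqref{taylor},
\begin{align*}
\cL(\delta^{-2})&=-2\Delta\delta=-4(\kappa_1+\kappa_2)+O(\rho^\alpha),\\
\cL(x_j\delta^{-2})&=-\partial_j\delta-2x_j\Delta\delta=-5(\kappa_1+\kappa_2)x_j+O(\rho^{1+\alpha}).
\end{align*}
Moreover, $|E||\nabla\eta|$ is at most $C\Pi\rho^{1/2}$ in the first case and $C\Pi\rho^{3/2}$ in the second. By \eqref{ints} and \eqref{moments}, the right side of \eqref{test} is thus $O(J)$ and $O(\Lambda+1)$, respectively. On the left side,
\[
\frac G{12}=a_3-b\cdot x'+\int_0^1(a'+x_3b)\cdot n'\,dt,
\]
and the last integral is odd in $x'$ and of size $O(|a'|\rho+\Lambda\rho^3)$. Since odd functions integrate to zero, the two choices of $\eta$ give
\[
\frac{|a_3|}{\eps}\le CJ,\qquad|b|\,|\ln\eps|\le C|a'|\,|\ln\eps|+C(\Lambda+1).
\]
Together with \eqref{aprime}, these imply
\[
\Lambda\le\frac{C(\Lambda+1)}{|\ln\eps|}+C(\Lambda\eps^{\alpha/2}+\sqrt\eps)\le\frac{C(\Lambda+1)}{|\ln\eps|}.
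\]
For small $\eps$, the term with $\Lambda$ on the right is absorbed.
\end{proof}

\subsection{Upper bounds for the derivatives}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{grad} and Proposition~\ref{propneck},
\[
|\nabla u|\le\frac{C(\Lambda+\sqrt\eps+|x'|)}{\delta},\qquad|p|\le|P|+|q|\le C\Lambda\delta^{-3/2}+C .
\]
The pressure is bounded at the reference point, so Proposition~\ref{propL} gives (i).

By Proposition~\ref{propneck} and \eqref{lift},
\begin{equation}\label{final}
|\nabla_{x'}^{m-1}\nabla^2u|+|\nabla_{x'}^{m-1}\nabla p|\le C\Lambda\rho^{-m-3}+C\rho^{-m-1}.
\end{equation}
The remaining derivatives are recovered from the Stokes equations, which give
\[
\partial_3^2p=-\Delta'p,\qquad\partial_3^2u=\nabla p-\Delta'u .
\]
By repeated use of the first identity, every component of $\nabla^mp$ is a linear combination of components of $\nabla_{x'}^{m-1}\nabla p$. By the second, every component of $\nabla^{m+1}u$ is a linear combination of components of $\nabla^mp$ and $\nabla_{x'}^{m-1}\nabla^2u$. Hence the right side of \eqref{final} also bounds $|\nabla^{m+1}u|+|\nabla^mp|$. Since $\rho=\delta^{1/2}$ and $\Lambda\le C/|\ln\eps|$, this proves (ii).
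\end{proof}

\end{document}
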